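\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathfrak{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The Suslov Problem and Hamilton's Principle]{The Multidimensional Suslov Problem and Hamilton's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fedorov and Jovanovi\'c \cite{FeJo} that the $n$-dimensional Suslov problem is a Chaplygin system outside a hypersurface and becomes Hamiltonian after a change of time. One product of a row and a matrix gives the connection, and it also turns the Lagrange--d'Alembert principle into Hamilton's principle for a particle in a ball. As a by-product, we find all inertia operators for which a reducing multiplier exists.
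\end{abstract}

\section{Introduction}

We first fix the terminology on Chaplygin systems and their Hamiltonization, and recall what is known about the Suslov problem.

\subsection*{Chaplygin Systems}

Let $l$ be a Lagrangian on a manifold $N$ and let $D\subset TN$ be a distribution. A curve $x(t)$ tangent to $D$ is a {\it motion} if the Euler--Lagrange expression of $l$ along it annihilates $D$. After integration by parts, this Lagrange--d'Alembert principle takes its classical integral form (see \cite{AKN}):
\begin{equation}\label{principle}
\delta\int_{t_0}^{t_1} l\,dt=0 \quad\text{for all } \delta x(t)\in D_{x(t)} \text{ vanishing at } t_0,\,t_1.
\end{equation}
The varied curves are not required to be tangent to $D$.

Let $\pi:N\to Q$ be a principal bundle whose structure group preserves $l$ and $D$. One speaks of a {\it Chaplygin system} if $D$ is a principal connection, that is, if $d\pi$ maps every $D_x$ isomorphically onto $T_{\pi(x)}Q$ (see Koiller \cite{Koi}). If this is allowed to fail on an invariant subvariety, the system is {\it quasi-Chaplygin} \cite{FeJo}. The {\it reduced Lagrangian} $L(q,\dot q)$ is the value of $l$ on the lift of $\dot q$ to $D$. We write $P=\partial L/\partial\dot q$ for the momenta and $H(q,P)$ for the Legendre transform of $L$.

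\subsection*{Chaplygin Reducing Multiplier}

A nowhere vanishing function $\N(q)$ is a {\it reducing multiplier} \cite{Ch} if the substitution $d\tau=\N dt$, $p=\N P$ takes the reduced equations of motion to Hamilton's equations with the Hamiltonian $H^*(q,p)=H(q,p/\N)$. General criteria were given by Fernandez, Mestdag and Bloch \cite{FMB} and by Garc\'ia-Naranjo and Marrero \cite{GM}. To apply them, one computes the curvature of $D$ or the associated gyroscopic tensor.

For the three-dimensional Suslov problem with quadratic potentials, the right change of time appears in Kozlov \cite{Koz}; see also \cite{HS}. The $n$-dimensional problem is due to Fedorov and Kozlov \cite{FeKo}, and Jovanovi\'c \cite{Jo} used the same change of time in its Klebsh--Tisserand case. The theorem for all $n$ and all axially symmetric potentials was proved by Fedorov and Jovanovi\'c \cite{FeJo}, and we know of no other proof in that generality. They obtain the connection by determining when a conjugate of the constraint subspace meets $so(n-1)$. They then start from the Euler--Poincar\'e--Suslov equations in components, pass to the non-Hamiltonian equations for $(q,P)$, and change the time and the momenta.

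\subsection*{Contents of the Paper}

In Section 2 we prove both parts of this result (Theorems 2 and 3 in the arXiv version of \cite{FeJo}) directly from (\ref{principle}). The idea is that velocities and virtual displacements obey the same constraint, so they acquire the same scalar factor when projected to the base. The change of time absorbs both occurrences of this factor, and (\ref{principle}) becomes Hamilton's principle. The conjugation argument, the Euler--Poincar\'e--Suslov equations and the curvature are not needed, and the equations for $(q,P)$ follow at the end from the product rule.

The individual ingredients are known. Formula (\ref{key}) below is the Poisson equation, and (\ref{domega}) is the standard variation of Euler--Poincar\'e theory. The vanishing of the commutator term is the symmetric pair property already used in \cite{Jo, FeJo}. Our contribution is to combine them into the equality of first variations (\ref{variation}).

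Section 3, which is not needed for the proof, treats arbitrary inertia operators.

\section{Suslov Problem as a Hamiltonian System}

\subsection*{The Suslov Problem}

Let $n\ge3$, let $(\cdot,\cdot)$ be the Euclidean product on $\R^{n-1}$, and equip $so(n)$ with $\langle X,Y\rangle=\frac12\tr(X^tY)$. Put
$$
\hat u=\begin{pmatrix}0&-u\\ u^t&0\end{pmatrix}\quad (u\in\R^{n-1}),
\qquad \D=\{\hat u \mid u\in\R^{n-1}\}.
$$
The orthogonal complement of $\D$ is the subalgebra $so(n-1)$ of block diagonal matrices.

The position of the body is a matrix $g\in SO(n)$, and its angular velocity is $\omega=g^{-1}\dot g$. Denote the last row of $g$ by
$$
\pi(g)=(q^t,q_n)\in S^{n-1},\qquad q\in\R^{n-1}.
$$
This is the vector $e_n$ of \cite{FeJo}, so that $q_n=e_{nn}$. The {\it Suslov problem} is defined by
$$
l=\tfrac12\langle\I\omega,\omega\rangle-v(\pi(g)),\qquad D_g=g\cdot\D,
$$
where the inertia operator $\I$ is symmetric and nondegenerate and $v$ is any smooth function on the sphere. The symmetric matrix $J$ is defined by $(Ju,\xi)=\langle\I\hat u,\hat\xi\rangle$.

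Two matrices have the same last row exactly when they differ by a left factor $\diag(h,1)$, $h\in SO(n-1)$. Hence $\pi:SO(n)\to S^{n-1}$ is a principal $SO(n-1)$-bundle. Left multiplication does not change $\omega$, so the structure group preserves $l$ and $D$.

\subsection*{Projection of the Constraints}

The last row of $g\hat u$ is $(q^t,q_n)\hat u$. In other words,
\begin{equation}\label{key}
d\pi(g\hat u)=\bigl(q_nu^t,\,-(q,u)\bigr).
\end{equation}

\begin{thm}[\cite{FeJo}]\label{connection}
The distribution $D$ is a principal connection of the bundle $\pi$ on the set $\{q_n\ne0\}$, and it fails to be one at every point of $\{q_n=0\}$. Thus the Suslov problem is a quasi-Chaplygin system.
\end{thm}

\noindent{\it Proof.}
Both $D_g$ and the sphere have dimension $n-1$. If $q_n\neq0$, the map (\ref{key}) is injective in $u$. If $q_n=0$, it annihilates every $u$ orthogonal to $q$. $\Box$

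\subsection*{Reduction and Change of Time}

On each hemisphere $\pm q_n>0$ we use the coordinate $q$, which ranges over the ball $B=\{(q,q)<1\}$. There $q_n=\pm\sqrt{1-(q,q)}$, and the potential becomes a function $V(q)=v(q,q_n)$, which may depend on the hemisphere.

Suppose that $\I$ preserves the decomposition $so(n)=so(n-1)+\D$. Then $J$ represents the restriction of $\I$ to $\D$, so it has an inverse $A$. By (\ref{key}), the lift of $\dot q$ to $D$ is $g\hat u$ with $u=\dot q/q_n$. Therefore
$$
L=\frac{(J\dot q,\dot q)}{2q_n^2}-V,\qquad P=\frac{J\dot q}{q_n^2},\qquad
H=\frac12\bigl(1-(q,q)\bigr)(AP,P)+V.
$$

\begin{thm}[\cite{FeJo}]\label{main}
Let $\I$ preserve the decomposition $so(n)=so(n-1)+\D$. On each hemisphere, the reduced Suslov problem on $T^*B$ is
\begin{equation}\label{reduced}
\dot q=\frac{\partial H}{\partial P},\qquad
\dot P=-\frac{\partial H}{\partial q}+(AP,q)P-(P,AP)q.
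\end{equation}
The function $q_n$ is a reducing multiplier: with $d\tau=q_ndt$, $p=q_nP$ and $'=d/d\tau$, the system becomes
\begin{equation}\label{newton}
q'=Ap,\quad p'=-\nabla V,\qquad\text{that is,}\qquad Jq''=-\nabla V.
\end{equation}
These are Hamilton's equations for $H^*=\frac12(Ap,p)+V(q)$.
\end{thm}

\noindent{\it Proof.}
Take a curve with $\dot g=g\hat u$ and $q_n\ne0$. Its virtual displacements are $\delta g=g\hat\xi$, where $\xi(t)\in\R^{n-1}$ is arbitrary and vanishes at the endpoints. Applying (\ref{key}) to $\dot g$ and to $\delta g$ gives
$$
\dot q=q_nu,\qquad \delta q=q_n\xi .
$$
In particular, $u=q'$. Next,
\begin{equation}\label{domega}
\delta\omega=-g^{-1}\delta g\,\omega+g^{-1}\frac{d}{dt}\delta g=\frac{d\hat\xi}{dt}+[\hat u,\hat\xi].
\end{equation}
A product of two block off-diagonal matrices is block diagonal, so $[\hat u,\hat\xi]$ is orthogonal to $\I\hat u\in\D$. Consequently,
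\begin{equation}\label{variation}
\delta\int l\,dt=\int\bigl[(Ju,\dot\xi)-q_n(\nabla V,\xi)\bigr]dt
=\int\bigl[(Jq',\xi')-(\nabla V,\xi)\bigr]d\tau .
\end{equation}
The integrals are oriented, so this holds for either sign of $q_n$. The right-hand side is the first variation of the unconstrained action $\int\bigl[\frac12(Jq',q')-V\bigr]d\tau$ in the direction $\xi$. Hence (\ref{principle}) holds if and only if $Jq''=-\nabla V$. Since $p=q_nP=Jq'$, this is (\ref{newton}). By Theorem \ref{connection} every curve in $B$ lifts to a curve tangent to $D$, so every solution of (\ref{newton}) comes from a motion.

It remains to write (\ref{newton}) in terms of $t$ and $P=p/q_n$. Its first equation reads $\dot q=q_n^2AP=\partial H/\partial P$. By (\ref{key}) we have $\dot q_n=-(q,u)=-q_n(AP,q)$, so the second reads
$$
\dot P=p'-\frac{\dot q_n}{q_n}P=-\nabla V+(AP,q)P.
$$
As $\nabla V=\partial H/\partial q+(P,AP)q$, this is (\ref{reduced}). $\Box$

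\section{Arbitrary Inertia Operators}

Now let $\I$ be any positive definite operator. Theorem \ref{connection} and the formulas for $L$, $P$ and $H$ remain valid. Let $K(u)\in so(n-1)$ be the upper left block of $\I\hat u$. The only nonzero block of $[\hat u,\hat\xi]$ is $\xi u^t-u\xi^t$, whence
$$
\langle\I\hat u,[\hat u,\hat\xi]\rangle=(K(u)u,\xi).
$$
Keeping this term in (\ref{variation}), we obtain the equations of motion
\begin{equation}\label{general}
\dot q=q_nu,\qquad J\dot u=K(u)u-q_n\nabla V.
\end{equation}

\begin{thm}\label{sharp}
A reducing multiplier exists on a nonempty connected open subset $U$ of a hemisphere if and only if $K(u)u=0$ for all $u$. In that case the multipliers are the nonzero constant multiples of $q_n$.
\end{thm}

\noindent{\it Proof.}
Write $\N=fq_n$. Then $p=fJu$ and $H^*=(Ap,p)/(2f^2)+V$. In the time $t$, Hamilton's equations for $H^*$ are
$$
\dot q=q_nu,\qquad \dot p=q_n(Ju,u)\nabla f-fq_n\nabla V,
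$$
while (\ref{general}) gives $\dot p=q_n(\nabla f,u)Ju+fK(u)u-fq_n\nabla V$. So $\N$ is a multiplier exactly when, for all $q\in U$ and all $u$,
\begin{equation}\label{criterion}
K(u)u=(Ju,u)\,b-(b,u)Ju,\qquad b=q_n\nabla\log|f|.
\end{equation}
This holds if $K(u)u\equiv0$ and $f$ is constant.

Conversely, assume (\ref{criterion}). Subtract its instances at two points of $U$ and take $u\ne0$ orthogonal to the difference of the two values of $b$. Since $(Ju,u)>0$, these values coincide, so $b$ is constant. The symmetry of the second derivatives of $\log|f|$ now gives $b_iq_j=b_jq_i$ on $U$. Differentiating in $q_j$, $j\ne i$, we find $b_i=0$. Hence $f$ is constant and $K(u)u\equiv0$. $\Box$

\medskip

Relation (\ref{criterion}) is the form that the general conditions of \cite{FMB, GM} take in this problem.

\subsection*{Physical Rigid Bodies}

Let $\I\omega=I\omega+\omega I$ with $I$ symmetric, and put $c=(I_{1n},\dots,I_{n-1,n})^t$. Then $K(u)=cu^t-uc^t$, and $K(u)u=(u,u)c-(c,u)u$ vanishes identically only if $c=0$, that is, only if $\I$ preserves $\D$. For such bodies the hypothesis of Theorem \ref{main} is therefore necessary, even locally. This agrees with the asymptotic behavior of the free body for $c\neq0$, described in \cite{Koz, FeKo}.

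For other operators the hypothesis can be weakened. For example, let $n=4$ and take a small symmetric perturbation of the identity with $K(u)w=\varepsilon\,u\times w$, $\varepsilon\ne0$. It does not preserve $\D$, but $K(u)u=0$, so (\ref{reduced}) and (\ref{newton}) still hold.

\end{document}
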